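# Kaluza-Klein Corrections to the Two-Brane Action at Arbitrary Separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We integrate out the Kaluza-Klein (KK) modes of the Randall-Sundrum two-brane system at arbitrary brane separation, keeping 4-dimensional gravity fully nonlinear. The action is obtained through six derivatives, with matter on both branes and no undetermined constants. For empty tuned branes it is equivalent to a Horndeski theory with elementary coefficient functions. At every order of the gradient expansion, we show that the action is local, reproduces the 5-dimensional equations, and has coefficients regular at the collision of the branes.

## 1 Introduction

In the two-brane model of Randall and Sundrum [1], gravity at long distances is a scalar-tensor theory of the metric and the radion [2]. Such a theory could equally well be purely 4-dimensional. The extra dimension shows itself in the KK corrections, so one would like to know them in a form applicable to arbitrary spacetimes.

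Soda and Kanno [3] proposed a four-derivative action based on the tracelessness of the projected Weyl tensor. It contains two undetermined constants. They had earlier given second-order brane equations and inferred that the theory remains local at higher orders [2].

Direct calculations of the action or of closed effective equations are available in several limits: linearized gravity [4], homogeneous cosmology [5], and close branes at any velocity [6]. The work closest to ours is that of Csáki, Hubisz, Ismail, Rigo and Sgarlata [7]. They integrated out the KK gravitons through four derivatives, with the positive tension brane sent to the AdS boundary so that 4-dimensional gravity decouples. To our knowledge, the covariant action at finite separation has not been derived beyond two derivatives.

Here we derive it through six derivatives and determine its structure at all orders. The four-derivative term contains the radion self-interaction of [7] as a limit. It also corrects the action of [3], which disagrees with it for every choice of the two constants.

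In Sec. 2 we set up the method and recover the known two-derivative action. In Sec. 3 we compute the KK corrections and test them. Section 4 discusses consequences. The AdS radius is $\ell$, and we use units with $8\pi G_5=\ell$. Square brackets around a matrix denote its trace, and unit matrices are left implicit.

## 2 Averaging Approach

Put the positive and negative tension branes at $u=+1$ and $u=-1$ in the metric

$$ds^2=N^2du^2+\gamma_{\mu\nu}(x,u)\,dx^\mu dx^\nu .$$

A prime denotes $\partial_u$. The tuned tensions are $\pm6/\ell^2$. Any detuning or matter is included in covariant brane actions $S_\pm$, which we assume contain no derivatives of the metric.

Write the extrinsic curvature as $K=\gamma^{-1}\gamma'/2N=1/\ell+k$. Then

$$[K]^2-[K^2]+12/\ell^2=[k]^2-[k^2]+6[K]/\ell .$$

Since $N\sqrt{-\gamma}\,[K]=(\sqrt{-\gamma})'$, the last term cancels the tuned tensions. Including the Gibbons-Hawking terms and both halves of the orbifold, the action is

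$$S=\frac1\ell\int du\,d^4x\,N\sqrt{-\gamma}\left(R(\gamma)+[k]^2-[k^2]\right)+S_++S_- .\tag{1}$$

We count each $x$-derivative as order $\epsilon$ and $S_\pm$ as order $\epsilon^2$. A *low energy solution* is a formal power series in $\epsilon$ that solves the 5-dimensional equations and has $k=0$ at zeroth order. All statements about "every order" refer to such series.

We choose

$$N=\frac{\ell}{2z},\qquad \gamma_{\mu\nu}=\frac z2\,\hat g_{\mu\nu}(x,u),\qquad z=c(x)+u .\tag{2}$$

For $u$-independent $\hat g$, this is the zero mode ansatz of Bagger, Nemeschansky and Zhang [8], who noted that it leaves KK tadpoles quadratic in the radion gradient. We keep the full $u$-dependence and show below that (2) is then only a choice of coordinates. Define

$$c=\coth r=\cosh\theta,\qquad s=\sinh\theta=\frac1{\sinh r},\qquad z_\pm=c\pm1=se^{\pm r},$$

$$p_\mu=\partial_\mu\theta,\qquad \rho=\frac{s^2}{z^2},\qquad \langle\,\cdot\,\rangle=\frac12\int_{-1}^1du\,(\cdot).$$

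The brane separation is $\int N\,du=\ell r$, and $\langle\rho\rangle=1$. With $M=\hat g^{-1}\hat g'$ we have $k=zM/\ell$. The conformal transformation of $R$ and one integration by parts give the exact action

$$S=\int d^4x\left\langle\sqrt{-\hat g}\left\{\frac12\hat R-\frac34\rho\,\hat g^{\mu\nu}p_\mu p_\nu+\frac{z^3}{4\ell^2}\left([M]^2-[M^2]\right)\right\}\right\rangle+S_++S_- .\tag{3}$$

Because the lapse and shift were fixed inside the action, two points need proof.

**No equation is lost.** Varying $\hat g$ gives the $\mu\nu$ Einstein equations and both junction conditions. Let $\mathcal H$ and $j_\mu$ be the normal-normal and normal-tangential components of $G_{AB}-6g^{(5)}_{AB}/\ell^2$. The Bianchi identities reduce to

$$(\sqrt{-\gamma}\,j_\mu)'=\sqrt{-\gamma}\,\mathcal H\,\partial_\mu N,\qquad N(\sqrt{-\gamma}\,\mathcal H)'=-\partial_\mu(N^2\sqrt{-\gamma}\,j^\mu).\tag{4}$$

On the branes $j_\mu=0$, by the Codazzi equation, the junction conditions and matter conservation. Varying $c$ gives $\langle z^{-2}\sqrt{-\gamma}\,\mathcal H\rangle=0$.

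Suppose $\mathcal H=O(\epsilon^n)$. The first identity gives $j_\mu=O(\epsilon^{n+1})$. By the second, $\sqrt{-\gamma}\,\mathcal H$ is independent of $u$ up to $O(\epsilon^{n+2})$. Its average with a positive weight vanishes, so $\mathcal H=O(\epsilon^{n+2})$. By induction, $\mathcal H$ and $j_\mu$ vanish at every order.

**No low energy solution is lost.** At zeroth order, (2) is reached by reparametrizing each line of constant $x$. Suppose $N=\ell/2z+\delta N$ with $\delta N=O(\epsilon^n)$. Since $dr/dc\neq0$, a change of $c$ of order $\epsilon^n$ makes $\langle\delta N\rangle=0$. The equation $(N\xi)'=-\delta N$ then has a solution with $\xi(\pm1)=0$, and $u\to u+\xi$ removes $\delta N$ at this order. The transformation creates a shift of order $\epsilon^{n+1}$. A change of $x^\mu$ removes it and affects $N$ only at order $\epsilon^{n+2}$. Induction gives (2).

We now separate the light metric $g_{\mu\nu}(x)$ from the KK field $h_{\mu\nu}(x,u)$ by

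$$\hat g=g\,e^{h},\qquad \langle h\rangle=0 .\tag{5}$$

This decomposition exists and is unique order by order, because its linearization splits a function into its mean and the remainder. Indices are moved with $g$, and $X=p^\mu p_\mu$. The metrics on the branes are $\frac12z_\pm\,g\,e^{h(\pm1)}$.

Setting $h=0$ gives

$$S_2=\int d^4x\sqrt{-g}\left(\tfrac12R-\tfrac34X\right)+S_+(\tfrac12z_+g)+S_-(\tfrac12z_-g).$$

Put $\Psi=2/z_+=1-e^{-2r}$ and $g=\Psi\tilde g$, and take cosmological constants $\lambda$ and $\lambda\beta$ on the two branes. Thus we recover the known action [2,3]

$$S_2=\int d^4x\sqrt{-\tilde g}\left\{\frac12\Psi\tilde R-\frac{3(\partial\Psi)^2}{4(1-\Psi)}-\lambda-\lambda\beta(1-\Psi)^2\right\}.\tag{6}$$

## 3 KK corrections

### 3.1 All orders

The field $v=h'$ is unconstrained, and it determines $h$ through $\langle h\rangle=0$. Split (3) as

$$S=S_2+\frac1{4\ell^2}\int d^4x\sqrt{-g}\,\big\langle z^3([v]^2-[v^2])\big\rangle+S_{\rm int},$$

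and define $\Pi$ by $\delta S_{\rm int}=\frac12\int d^4x\sqrt{-g}\,\langle[\Pi\,\delta v]\rangle$. The equation for $v$ is $v-[v]=\ell^2\Pi/z^3$, or

$$v=\frac{\ell^2}{z^3}\Big(\Pi-\frac13[\Pi]\Big).\tag{7}$$

Each term of $S_{\rm int}$ either carries an explicit $\epsilon^2$ or is at least cubic in $h$. Iterating (7) therefore gives a unique series $h=h_1+h_2+\cdots$, with $h_n=O(\epsilon^{2n})$. Only $x$-derivatives and $u$-integrals occur, so each $h_n$ is local in $x$.

Substituting this series into (3) defines a local action $S_{\rm eff}=S_2+S_4+S_6+\cdots$. Since $h$ solves its own equation, $S_{\rm eff}$ and (3) have the same stationary points. By Sec. 2, these are exactly the low energy solutions, up to coordinate transformations.

The recursion has three further consequences at every order.

**(i) In vacuum, the coefficients are elementary.** Use $c$ as the scalar field, and let $\mathcal A=\mathbb Q[c,(c^2-1)^{-1},r]$. Polynomials in $z^{\pm1}$ and $\ln(z/z_+)$ over $\mathcal A$ are closed under $\partial_c$ and integration in $u$. Their values at $u=\pm1$ lie in $\mathcal A$. Hence every coefficient function lies in $\mathcal A$, apart from powers of $\ell$ and of the brane cosmological constants.

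**(ii) The coefficients are regular at the collision $\Psi=0$.** Use $\tilde g$ and $\Psi$ as variables, and put $b=1-\frac12(1-u)\Psi$, which is positive for $\Psi<1$. Then $\gamma=b\,\tilde g\,e^h$, and the bulk Lagrangian in (1) is

$$\left\langle\sqrt{-\gamma}\left\{\frac{\Psi}{2b}R(\gamma)+\frac{2b}{\ell^2\Psi}\left([M]^2-[M^2]\right)\right\}\right\rangle .\tag{8}$$

Call a local expression regular if its coefficients are analytic for $\Psi<1$. Equation (7) now expresses $v$ as $\Psi b^{-3}$ times a constant linear map of $(-\tilde g)^{-1/2}\delta S_{\rm int}/\delta v$. In this variation, $1/\Psi$ multiplies only terms at least quadratic in $h$ that have no $x$-derivatives.

If the lower $h_n$ are $\Psi$ times regular expressions, the variation is regular, and the next $h_n$ has the same form. By induction, $h/\Psi$ is regular. So are (8), the brane actions and the extrinsic curvature $k=2bM/\ell\Psi$.

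**(iii) For $S_\pm=0$, every correction contains at least four differentiated radion factors.** The term of $\langle\sqrt{-\hat g}\,\hat R\rangle$ linear in $h$ vanishes by (5), so the only source for $h$ is quadratic in $p_\mu$. Each $h_n$ therefore contains at least two such factors, and $S_{\rm eff}-S_2$ contains at least four. In particular, no term consisting of a function of the radion times a pure curvature invariant appears in these variables.

### 3.2 Four derivatives

Since $S$ is stationary in $h$, replacing $h$ by $h_1$ changes it only at order $\epsilon^8$. Thus $h_1$ determines both $S_4$ and $S_6$.

Let $T_\pm$ be the brane stress tensors with mixed indices, let $pp$ be the matrix $p^\mu p_\nu$, and define

$$t_0=\tfrac32\left(pp-\tfrac12X\right),\qquad t_\pm=\tfrac14z_\pm^2T_\pm,\qquad e_0=\frac{u^2-1}{z},\qquad e_\pm=u\pm1 .$$

The part of the Lagrangian linear in $h$ is

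$$\tfrac12\langle\rho\,[t_0h]\rangle+\tfrac12[t_+h(1)]+\tfrac12[t_-h(-1)] .$$

Using $e_0'=1-\rho$ and $\langle h\rangle=0$, integration by parts gives $\langle\rho h\rangle=\langle e_0v\rangle$ and $h(\pm1)=\langle e_\pm v\rangle$. At lowest order, therefore, $\Pi=\sum_ie_it_i$ with $i\in\{0,+,-\}$, and

$$v_1=h_1'=\frac{\ell^2}{z^3}\sum_ie_i\Big(t_i-\frac13[t_i]\Big).\tag{9}$$

Substitution gives the complete four-derivative action,

$$\boxed{\,S_4=\frac{\ell^2}{4}\int d^4x\sqrt{-g}\,\sum_{i,j}I_{ij}\Big([t_it_j]-\frac13[t_i][t_j]\Big)\,}\tag{10}$$

where $I_{ij}=\langle e_ie_j/z^3\rangle$.

To evaluate the averages, put $q=s/z$ and $C=\cosh r$. Then $\rho=q^2$, $e_\pm=z(1-e^{\mp r}q)$ and $e_0=z(1-2Cq+q^2)$. The moments are

$$\langle q\rangle=\frac r{\sinh r},\qquad \langle q^{n+1}\rangle=\frac{\sinh nr}{n\sinh r}.\tag{11}$$

They give

$$\begin{aligned}
I_{00}&=\tfrac83A,&\qquad I_{0\pm}&=r-C\sinh r+\tfrac23e^{\mp r}\sinh^3r,\\
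I_{+-}&=r-C\sinh r,& I_{\pm\pm}&=r\mp\left(\tfrac34-e^{\mp2r}+\tfrac14e^{\mp4r}\right),
\end{aligned}\tag{12}$$

with

$$A=\int_0^r\sinh^4y\,dy=\tfrac14C\sinh^3r-\tfrac38C\sinh r+\tfrac38r .\tag{13}$$

For the vacuum system (6), $t_\pm=-\nu_\pm$, where $\nu_+=\lambda/\Psi^2$ and $\nu_-=\lambda\beta(1-\Psi)^2/\Psi^2$. The correction becomes

$$S_4=\ell^2\!\int\! d^4x\sqrt{-g}\left\{AX^2-\frac X4\left(I_{0+}\nu_++I_{0-}\nu_-\right)-\frac13\left(I_{++}\nu_+^2+2I_{+-}\nu_+\nu_-+I_{--}\nu_-^2\right)\right\}.\tag{14}$$

### 3.3 Six derivatives

Let $\Gamma$ be the difference between the connections of $\hat g$ and $g$, and put $\bar h=h-\frac12[h]$. Up to a total derivative,

$$\sqrt{-\hat g}\,\hat R=\sqrt{-g}\,(e^{-\bar h})^{\mu\nu}\left(R_{\mu\nu}+\Gamma^\alpha_{\mu\beta}\Gamma^\beta_{\nu\alpha}-\Gamma^\alpha_{\mu\nu}\Gamma^\beta_{\alpha\beta}\right).$$

At second order in $h$, the $\Gamma\Gamma$ terms are

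$$Q(h)=-\tfrac14\nabla_\alpha h_{\mu\nu}\nabla^\alpha h^{\mu\nu}+\tfrac12\nabla_\alpha h_{\mu\nu}\nabla^\mu h^{\alpha\nu}-\tfrac12\nabla_\mu h^{\mu\nu}\nabla_\nu[h]+\tfrac14(\nabla[h])^2 .$$

Collecting the terms of order $\epsilon^6$ in (3), we obtain

$$\begin{aligned}
S_6=\int d^4x\sqrt{-g}\,\Big\langle&\frac12Q(h_1)+\frac14\Big(R_{\mu\nu}-\frac32\rho\,p_\mu p_\nu\Big)(\bar h_1^2)^{\mu\nu}\\
&+\frac{z^3}{8\ell^2}[h_1]\left([v_1]^2-[v_1^2]\right)\Big\rangle+S_+^{(2)}+S_-^{(2)} .
\end{aligned}\tag{15}$$

Here $S^{(2)}_\pm$ is the part of $S_\pm(\frac12z_\pm g\,e^{h_1(\pm1)})$ quadratic in $h_1$. Together with (9), this gives $S_6$ for general brane matter in terms of the moments (11).

We now evaluate (15) for $S_\pm=0$. A dot denotes $\partial_\theta$ at fixed $u$. Integrating (9) gives $h_1=\ell^2f\,(pp-\frac16X)$, where $z^3f'=\frac32e_0$ and

$$\begin{aligned}
f&=-\tfrac32\sinh r\,(P-\langle P\rangle),&\qquad P&=q-Cq^2+\tfrac13q^3,\\
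\dot f&=\tfrac32\sinh r\,(J-\langle J\rangle),& J&=2q^2-\tfrac83Cq^3+q^4 .
\end{aligned}$$

Define $V=\langle f^2\rangle$, $W=\langle\rho f^2\rangle$ and $U=\langle\dot f^2\rangle$. We take the three bulk terms of (15) in turn, omitting their common factor $\ell^4$.

For the first, put $\psi=fX$ and $Y_\mu=f(\frac12\partial_\mu X-p_\mu\Box\theta)$. Since $\nabla_\mu p_\nu$ is symmetric, $Q(f\,pp)=\frac12Y\cdot\partial\psi$. The piece $-\psi g/6$ contributes $\frac1{24}(\partial\psi)^2$, and the cross term is $-\frac16Y\cdot\partial\psi$. Hence

$$\langle Q\rangle=\tfrac5{24}V(\partial X)^2+\tfrac18\dot VX\,p\cdot\partial X+\tfrac1{24}UX^3-\tfrac13\Box\theta\left(V\,p\cdot\partial X+\tfrac12\dot VX^2\right).$$

Integration by parts replaces $\dot VX\,p\cdot\partial X$ by $-\frac12\ddot VX^3-\frac12\dot VX^2\Box\theta$.

For the second, $\bar h_1^2=f^2(\frac13X\,pp+\frac19X^2)$. With $\Delta_{\mu\nu}=R_{\mu\nu}-\frac32p_\mu p_\nu$, this term equals

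$$\tfrac1{36}VX(3p^\mu p^\nu+Xg^{\mu\nu})\Delta_{\mu\nu}-\tfrac16(W-V)X^3 .$$

The third is $-\frac1{36}\langle z^3ff'^2\rangle X^3$. Since $(z^3f')'=\frac32(1-\rho)$ and $f'(\pm1)=0$, it equals $-\frac1{48}(W-V)X^3$.

The sum is

$$\begin{aligned}
S_6=\ell^4\!\int\! d^4x\sqrt{-g}\,\Big\{&\tfrac5{48}V(\partial X)^2+BX^3\\
&+\tfrac1{36}VX(3p^\mu p^\nu+Xg^{\mu\nu})\Delta_{\mu\nu}-\Box\theta\left(\tfrac16V\,p\cdot\partial X+\tfrac{11}{96}\dot VX^2\right)\Big\},
\end{aligned}\tag{16}$$

where

$$B=\tfrac1{48}U-\tfrac1{32}\ddot V-\tfrac3{16}(W-V).$$

Put $\sigma=\sinh^2r$ and $\omega=r\sinh r\cosh r$. Equation (11) gives

$$\langle P\rangle=\frac r{\sinh r}-\frac23C,\qquad \langle P^2\rangle=\frac19-\frac\sigma3+\frac{16}{45}\sigma^2,\qquad \langle q^2P\rangle=\frac C3(1-2\sigma),$$

$$\langle q^2P^2\rangle=\frac19-\frac\sigma3+\frac{208}{315}\sigma^3,\qquad \langle J^2\rangle-\langle J\rangle^2=\frac{1088}{315}\sigma^3 .$$

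Using $\partial_\theta=-\sinh r\,\partial_r$, we find

$$\begin{aligned}
V&=\tfrac45\sigma^3-\tfrac74\sigma^2-\tfrac34\sigma+3\omega-\tfrac94r^2,\\
W&=\tfrac{52}{35}\sigma^4-2\sigma^3-\tfrac34\sigma^2+\tfrac94\sigma+\left(3\sigma-\tfrac92\right)\omega+\tfrac94r^2,\\
U&=\tfrac{272}{35}\sigma^4,\\
\ddot V&=\tfrac{168}5\sigma^4-\tfrac{31}5\sigma^3-\tfrac{35}2\sigma^2+\tfrac32\sigma+\left(18\sigma-\tfrac32\right)\omega,\\
B&=-\tfrac76\sigma^4+\tfrac{23}{32}\sigma^3+\tfrac{23}{64}\sigma^2-\tfrac{39}{64}\sigma+\left(\tfrac{93}{64}-\tfrac98\sigma\right)\omega-\tfrac{27}{32}r^2 .
\end{aligned}\tag{17}$$

The second line of (16) is proportional to the lowest order equations $\Delta_{\mu\nu}=0$ and $\Box\theta=0$. A local field redefinition of order $\epsilon^4$ removes it, with no other effect below order $\epsilon^8$. Thus the effective action for empty tuned branes is

$$\boxed{\,S_{\rm eff}=\int d^4x\sqrt{-g}\left\{\frac12R-\frac34X+\ell^2AX^2+\ell^4\left(\frac5{48}V(\partial X)^2+BX^3\right)\right\}+O(\epsilon^8)\,}\tag{18}$$

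with $A$, $V$ and $B$ given by (13) and (17).

This action has an equivalent form with second-order field equations. Let $Z=(\Box\theta)^2-\nabla_\mu p_\nu\nabla^\mu p^\nu$. On the lowest order equations, the Bochner identity gives $Z=\frac32X^2-\frac12\Box X$. Modulo those equations and total derivatives, any $F(\theta)$ then satisfies

$$F\,(X^2R-4XZ)\simeq-2F(\partial X)^2+\left(\ddot F-\tfrac92F\right)X^3 .$$

Taking $F=-\frac5{96}V$ turns (18) into the Horndeski Lagrangian [9] $G_2+G_4R-2(\partial_XG_4)Z$, with

$$G_4=\frac12-\frac5{96}\ell^4VX^2,\qquad G_2=-\frac34X+\ell^2AX^2+\ell^4\left(B+\frac5{96}\ddot V-\frac{15}{64}V\right)X^3 .\tag{19}$$

### 3.4 Comparison with the symmetry approach

The four-derivative Lagrangian of [3], in the frame of (6), can be written as

$$\ell^2\left(D^2+\tfrac23\tilde RD+g_*\tilde R^2+h_*\tilde R_{\mu\nu}\tilde R^{\mu\nu}\right),\qquad D=\frac{\tilde\Box\Psi}{1-\Psi}+\frac{(\partial\Psi)^2}{2(1-\Psi)^2},$$

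where $g_*$ and $h_*$ are the two constants.

For $\lambda=0$, the lowest order equations give $D=\tilde R=0$. The integral of $\sqrt{-g}\,(R_{\mu\nu}R^{\mu\nu}-\frac13R^2)$ is conformally invariant up to a boundary term. We may therefore evaluate the remaining term in the Einstein frame, where $R_{\mu\nu}=\frac32p_\mu p_\nu$. It follows that the action of [3] is equivalent to the four-derivative truncation of (18) with $A(r)$ replaced by the constant $\frac32h_*$.

No field redefinition can remove this discrepancy. Around flat branes at separation $\ell r$, the four-radion amplitude contains $\frac89\ell^2A(r)$ times the sum of the squared Mandelstam variables, so $A(r)$ is observable. By (13), it grows from $r^5/5$ at small $r$ to $e^{4r}/64$ at large $r$. Hence no choice of $g_*$ and $h_*$ reproduces the 5-dimensional theory.

### 3.5 Two checks

The following checks are independent of the derivation above.

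**Distant branes.** Take $r\to\infty$ with a flat metric and traceless matter on the negative tension brane. The Lagrangian in (10) becomes

$$\frac{\ell^2}4\left\{(\partial r)^4+e^{2r}\,t_-^{\mu\nu}\partial_\mu r\,\partial_\nu r+\frac14e^{4r}[t_-^2]\right\},$$

in agreement with Eq. (III.16) of [7].

The six-derivative term should respect the conformal symmetry of this limit. Since $\sinh r\to1/\theta$, the radion Lagrangian in (18) tends to

$$-\frac34X+\frac{\ell^2X^2}{4\theta^4}+\ell^4\left(\frac{(\partial X)^2}{12\theta^6}-\frac{7X^3}{6\theta^8}\right).$$

Let $m=-\theta\,\partial\partial\theta+2pp-\frac12X$. On shell, this is $\theta^2/2$ times the Ricci tensor of $\theta^2\eta_{\mu\nu}$. Integration by parts with $\Box\theta=0$ gives $[m^3]/\theta^8\simeq3X^3/\theta^8-(\partial X)^2/4\theta^6$. Through six derivatives, the Lagrangian is therefore

$$-\frac{9\theta^4}{8\ell^2}\left(\sqrt{1+\frac{4\ell^2X}{3\theta^4}}-1\right)-\frac{\ell^4}{3}\frac{[m^3]}{\theta^8}.$$

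This is an AdS brane action plus a conformal invariant. The two realizations of the conformal group involved are equivalent [10] and coincide at leading order. The decomposition requires precisely the coefficient $-7/6$ found in (17).

**Colliding branes.** Set $\ell=1$. Consider spatially flat, empty, tuned branes in Schwarzschild-AdS, colliding with rapidities $\pm\eta$. Normalize the bulk scale factor $a$ to 1 at the collision. The junction conditions then fix the mass parameter to $\tanh^2\eta$. In Milne coordinates $(\tau,\zeta)$ around the collision,

$$a=1+\frac{\tau\sinh\zeta}{\cosh\eta}-\frac12(1+\tanh^2\eta)\,\tau^2+O(\tau^3).$$

To reach (2), put $y=\eta u$ and, to the order needed,

$$r=2\eta t,\qquad \tau=t+t^2\chi(y),\qquad \zeta=y+t\,\chi_y .$$

The lapse condition is $\chi_{yy}+\chi=-2y$, and the junction conditions give $\chi_y(\pm\eta)=\frac12$. Hence $\chi=-2y+5\sin y/(2\cos\eta)$.

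Averaging $\ln a$ as (5) prescribes, we find that the metric $\frac c2g$ has scale factor $\bar a=1+\alpha t^2+\cdots$, with

$$\begin{aligned}
\alpha&=\frac52\left(\frac{\tan\eta}\eta-1\right)+\frac14\left(1-\frac{\tanh\eta}\eta\right)-\frac34\tanh^2\eta+\frac{\eta^2}3\\
&=\frac12\eta^2+\frac45\eta^4-\frac{17}{126}\eta^6+\cdots .
\end{aligned}\tag{20}$$

On the 4-dimensional side we use (14) and (16), which involve no field redefinition. At small $r$, we have $A\simeq r^5/5$ and $V\simeq W\simeq U/16\simeq17r^8/35$. Let $n$ be the lapse of $\frac c2g$. The terms contributing to its equation at order $t$ are

$$-\frac{6r_t\bar a_t}n+r\left(\frac32\frac{r_t^2}n+\frac15\frac{r_t^4}{n^3}-\frac{17}{3360}\frac{r_t^6}{n^5}\right).$$

Varying $n$ gives $12\alpha=\frac32r_t^2+\frac35r_t^4-\frac{17}{672}r_t^6$. With $r_t=2\eta$, this reproduces all three coefficients in (20).

## 4 Conclusion

We have derived the KK corrections of the two-brane system at arbitrary separation. Equations (10) and (15) give them through six derivatives with matter on both branes. For empty tuned branes they reduce to (18), or equivalently to the Horndeski theory (19). The results are classical and concern the model without a stabilizing bulk field. We have not shown that the gradient expansion converges on general backgrounds.

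For cosmology, property (ii) establishes at every order the regularity at the collision that was argued in [3] at four derivatives. This is a property of the action, and individual solutions may still be singular. In the example (20), the corrections are controlled by the rapidity, and the series for $\alpha$ converges for $|\eta|<\pi/2$.

Soda and Kanno also asked whether a KK-corrected action exhibits the Gregory-Laflamme instability [11]. For the action constructed here, the answer is no at every finite order. By property (iii), the quadratic action around a Ricci-flat metric with constant radion is exactly that of Einstein gravity and a massless scalar. The unstable KK mode has a mass comparable to or below the inverse horizon radius, where the gradient expansion fails. To describe the instability, that mode must be kept as a dynamical field in (3).
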